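# Zigzags and budgets: an elementary proof that right-angled groups give Kirchberg algebras on their boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Wang proved that a right-angled Coxeter or Artin group without finite or Euclidean factors has a simple, purely infinite crossed product on its Nevo–Sageev boundary, and that this algebra is nuclear in the Coxeter case. We give a short proof that treats both families at once, including nuclearity. Its only geometric input is the basic combinatorics of hyperplanes. The same method proves their theorem on visual boundaries.

## 1. Introduction

Let $\Gamma$ be a finite simple graph with vertex set $V\ne\emptyset$. Let $G$ be either its right-angled Coxeter group, acting on the Davis complex $X$, or its right-angled Artin group, acting on the universal cover $X$ of the Salvetti complex. The components of the complement graph $\Gamma^c$ give the decompositions $G=\prod G_i$ and $X=\prod X_i$ into irreducible factors. Consider the condition

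$(*)$ *every component of $\Gamma^c$ has at least three vertices in the Coxeter case, and at least two in the Artin case.*

This says that no $G_i$ is $\mathbb Z/2$, $D_\infty$ or $\mathbb Z$. It is the hypothesis of [MW, Theorem A]. There, essentiality excludes $\mathbb Z/2$, and "no special subgroup $D_\infty$ or $\mathbb Z$" refers to direct factors, as explained after the statement.

**Theorem 1.** *Assume $(*)$, and let $B(X)$ be the Nevo–Sageev boundary. Then $C(B(X))\rtimes_rG$ is unital, separable, simple, purely infinite and nuclear, and it satisfies the UCT.*

**Theorem 2.** *Assume $(*)$ and that $\Gamma^c$ is connected, and let $\partial_\infty X$ be the visual boundary. Then $C(\partial_\infty X)\rtimes_rG$ is simple and purely infinite.*

Theorem 1 is the main theorem, Theorem A, of [MW], together with nuclearity and the UCT in the Artin case, which were left open there. Theorem 2 is their Theorem B. We do not discuss their separate results on Bass–Serre trees.

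### Previous proofs

Ma and Wang obtain minimality and contraction from Nevo–Sageev [NS] and Caprace–Sageev [CS]. They deduce topological freeness from the $C^*$-simplicity of $G$, the amenability of point stabilizers [BCGNW], and a theorem of [BKKO]. Pure infiniteness comes from dynamical comparison [Ma], and nuclearity from Lécureux's theorem on buildings [Lec].

For irreducible right-angled Coxeter groups, Klisse [Kl, Theorem 3.19, Proposition 3.25] had proved minimality, strong proximality and topological freeness by arguments with reduced words. He derives amenability from [Lec]. For general cube complexes, Kar and Sageev [KS] proved a topological freeness theorem.

The most general results I know are those of Ma, Wang and Yang [MWY, Theorems D and E]. They contain Theorem 2 and the irreducible case of Theorem 1, including nuclearity for Artin groups. Their proof uses rank-one isometries, finds free Myrberg points in the visual boundary, and transfers these to the Roller boundary.

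### What is new

The contribution is the proof, which uses none of the results above.

* Contraction and minimality follow from one observation about four quadrants (Lemma 4).
* Free points are written down as limits of aperiodic words (Lemma 7).
* Amenability is proved by walking towards a boundary point with a random budget for each generator (Proposition 9). This gives locally constant probability measures with an explicit error bound. I have not seen this construction elsewhere.

Several ideas are borrowed. Walks in $\Gamma^c$ that visit every vertex are a familiar tool [BC, Kl]. Proposition 3 is the argument of Laca–Spielberg [LS] and Jolissaint–Robertson [JR]. The statement of Lemma 8 is due to Levcovitz [Lev], and Lemma 10 is a variant of the bridge lemma of Behrstock–Charney [BC]. The induction in Proposition 9 is Newman's diamond argument [Ne]. All of these are proved here.

Besides basic facts on CAT(0) cube complexes and reduced crossed products, the proofs of the theorems quote only two general facts.

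**(A)** A unital $C^*$-algebra $A\neq\mathbb C$ is simple and purely infinite if and only if, for each nonzero $a\ge0$, there is $z\in A$ with $z^*az=1$ [Rø, §4.1].

**(B)** Let a countable group $G$ act on a compact metrizable space $Y$. Suppose the action is *amenable*: there are continuous maps $m_N:Y\to\operatorname{Prob}(G)$ with $\sup_y\|g\,m_N(y)-m_N(gy)\|_1\to0$ for every $g\in G$. Then $C(Y)\rtimes_rG$ is nuclear [BO, Theorem 4.3.4] and satisfies the UCT [Tu].

## 2. Notation

The vertex set of $X$ is $G$. Its edges join $x$ to $xs$, where $s$ is a *letter*, that is, an element of $S=V\cup V^{-1}$. In the Coxeter case $S=V$. The *type* of $v^{\pm1}$ is $v$. Squares correspond to the defining commutation relations.

Each edge is dual to a hyperplane, which divides $X$ into two open halfspaces $h$ and $h^*$. Inclusions and intersections of halfspaces are read on vertices. Let $H_s$ be the halfspace containing $s$ but not $1$. We use the following standard facts (see [Sa] and [Lev, §8]).

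**(H1)** The graph distance between two vertices is the number of hyperplanes separating them. Halfspaces are convex, both in the graph metric and in the CAT(0) metric. The hyperplanes of $h$ and $k$ cross if and only if the four *quadrants* $h\cap k$, $h\cap k^*$, $h^*\cap k$, $h^*\cap k^*$ are nonempty.

**(H2)** Opposite sides of a square carry the same letter, and adjacent sides have different types. Hence every halfspace is a translate of $H_s$ for a unique letter $s$, its *label*, and hyperplanes of the same type do not cross.

**(H3)** Let $s\ne t$ be letters. If their types are adjacent in $\Gamma$, then $1,s,st,t$ is a square and $sH_t=H_t$. Otherwise $H_s\cap H_t=\emptyset$.

The Roller compactification $\overline X$ is the closure of $G$ in the compact metrizable space $\prod\{h,h^*\}$, which has one factor for each hyperplane. Each halfspace determines a clopen subset of $\overline X$, denoted by the same symbol. Since $G$ is dense, inclusions and disjointness of halfspaces persist in $\overline X$. The Roller boundary $\partial X=\overline X\setminus G$ is compact because $X$ is locally finite.

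A point $\xi\in\overline X$ is *non-terminating* if no halfspace is minimal among those containing $\xi$. Vertices do not have this property. By definition, $B(X)\subseteq\partial X$ is the closure of the set of non-terminating points. Each halfspace of a product comes from one factor, and halfspaces from different factors are never nested. Therefore
$$B(X)=\prod B(X_i).\tag{1}$$

## 3. A criterion

Call a subset of a $G$-space *small* if it can be translated into every nonempty open set.

**Proposition 3.** *Let an infinite group $G$ act on a nonempty compact Hausdorff space $Y$. Suppose that*

*(a) $Y$ is a finite union of small sets;*

*(b) the fixed set of each $g\ne1$ has empty interior.*

*Then $C(Y)\rtimes_rG$ is simple and purely infinite.*

*Proof.* Write $Y=Y_1\cup\dots\cup Y_r$ with each $Y_j$ small. If $Y$ had an isolated point it would be finite, contradicting (b). So it has none.

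Let $u_g$ be the canonical unitaries and $E$ the faithful conditional expectation onto $C(Y)$. Given a nonzero $a\ge0$, scale it so that $\|E(a)\|>1$. Choose a finite set $F\subseteq G\setminus\{1\}$ and an element
$$b=E(a)+\sum_{g\in F}f_gu_g,\qquad f_g\in C(Y),\qquad\|a-b\|<1.$$
By (b) there is a nonempty open set $U$ on which $E(a)>1$, with $gU\cap U=\emptyset$ for all $g\in F$.

Choose disjoint nonempty open sets $U_1,\dots,U_r\subseteq U$ and elements $g_j$ with $g_jY_j\subseteq U_j$. Let $(\varphi_j)$ be a partition of unity subordinate to the cover $(g_j^{-1}U_j)$, and put
$$w=\sum_j(\varphi_j\circ g_j^{-1})^{1/2}\,u_{g_j}.$$
The coefficients of $w$ have disjoint supports in $U$. So for $f\in C(Y)$ and $g\in F$,
$$w^*fw=\sum_j\varphi_j\cdot(f\circ g_j),\qquad w^*fu_gw=0.$$
Thus $w^*w=1$ and $w^*bw\ge1$. Hence $w^*aw\ge1-\|a-b\|$ is invertible. Apply (A) with $z=w(w^*aw)^{-1/2}$. ∎

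Both conditions pass to finite products of actions $\prod G_i\curvearrowright\prod Y^{(i)}$. Indeed, a product of small sets is small, and the fixed set of $(g_i)$ is the product of the fixed sets of the $g_i$.

## 4. Zigzags

In this section assume $(*)$ and that $\Gamma^c$ is connected. Let $\Lambda$ be the graph on $S$ in which two letters are joined when their types are adjacent in $\Gamma^c$. In both the Coxeter and the Artin case, *$\Lambda$ is connected and has at least three vertices*. This is all we use of the hypothesis.

A *zigzag* is an edge path $x_0,x_1,\dots$ in $X$ whose letters $s_i=x_{i-1}^{-1}x_i$ form a walk in $\Lambda$. It is *full* if every type occurs. Since $\Lambda$ is connected, every oriented edge begins a full zigzag, and the last letter can be prescribed.

Given a zigzag, we always write $k_i$ for the halfspace containing $x_i$ but not $x_{i-1}$. Its label is $s_i$. By (H3), the halfspaces $k_i^*=x_iH_{s_i^{-1}}$ and $k_{i+1}=x_iH_{s_{i+1}}$ are disjoint. Hence
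$$k_1\supsetneq k_2\supsetneq k_3\supsetneq\cdots.$$
So an infinite zigzag crosses no hyperplane twice. It converges to a point $\xi\in\partial X$, and for each $m$,
$$\{h:\ \xi\in h,\ x_m\notin h\}=\{k_i:\ i>m\}.\tag{2}$$

**Lemma 4.** *If a halfspace $h$ contains a full zigzag $x_0,\dots,x_n$, then $h\supseteq k_1^*$ or $h\supseteq k_n$.*

*Proof.* Choose $i$ such that $k_i$ has the same type as $h$. By (H1) and (H2), one of their four quadrants is empty. Since $x_{i-1}\in h\cap k_i^*$ and $x_i\in h\cap k_i$, the empty quadrant is $h^*\cap k_i^*$ or $h^*\cap k_i$. So $h\supseteq k_i^*\supseteq k_1^*$ or $h\supseteq k_i\supseteq k_n$. ∎

**Lemma 5.** *Every neighbourhood in $\overline X$ of a point $\xi\in\partial X$ contains a halfspace.*

*Proof.* For a finite set $D\subseteq G$, let $h_1,\dots,h_r$ be the halfspaces that contain $\xi$ and whose hyperplanes cut $D$, meaning that they separate two points of $D$. The sets $U=h_1\cap\dots\cap h_r$ form a neighbourhood basis at $\xi$.

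Since $\xi$ is not a vertex, $U$ contains infinitely many vertices. By convexity it contains an edge, and the hyperplane of this edge cannot cut $D$. Orient the edge so that $D\subseteq k_1^*$, and extend it to a full zigzag $x_0,\dots,x_n$.

We have $D\subseteq k_i^*$ for all $i$. So the zigzag crosses no hyperplane that cuts $D$, and it stays in $U$. No $h_j$ contains $k_1^*$, because no $h_j$ contains $D$. By Lemma 4, every $h_j$ contains $k_n$. ∎

**Lemma 6.** *Any halfspace $h$ can be translated into any halfspace $k$.*

*Proof.* Take a zigzag with $k_1=k$ whose last letter $s_n$ is the label of $h$. Then $k_n\subseteq k$ is a translate of $h$. ∎

**Lemma 7.** *Every halfspace $k$ contains a point of $\partial X$ with trivial stabilizer.*

*Proof.* Some vertex of $\Lambda$ has two neighbours, so there are uncountably many infinite walks from any given letter. Only countably many are eventually periodic. Hence there is an infinite zigzag with $k_1=k$ whose letter sequence is not eventually periodic. Let $\xi\in k$ be its limit, and suppose $g\xi=\xi$.

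By (2), the halfspaces containing $\xi$ but not $gx_m$ are the $gk_i$ with $i>m$. Only finitely many hyperplanes separate $x_0$ from $gx_0$. So the strictly decreasing chains $(k_i)$ and $(gk_i)$ have the same members, with finitely many exceptions. Thus there is $p\in\mathbb Z$ such that $gk_i=k_{i+p}$ for all large $i$.

Comparing labels gives $s_i=s_{i+p}$ for all large $i$, so $p=0$. For large $m$, the same hyperplanes therefore separate $\xi$ from $x_m$ and from $gx_m$. So no hyperplane separates $x_m$ from $gx_m$, and $g=1$. ∎

By Lemmas 5 and 6, $h\cap\partial X$ is small in $\partial X$ for every halfspace $h$. Since $\partial X\subseteq h\cup h^*$, the action on $\partial X$ is minimal and satisfies (a). By Lemmas 5 and 7 it satisfies (b).

**Lemma 8.** $B(X)=\partial X$.

*Proof.* By minimality it suffices to find one non-terminating point. Let $\xi$ be the limit of a zigzag in which every type occurs infinitely often, and let $h\ni\xi$. The sets $k_m^*$ increase and exhaust $G$, since vertices of $k_m$ are at distance at least $m$ from $x_0$. So for large $m$, the halfspace $h$ contains $x_{m-1},x_m,\dots$ but does not contain $k_m^*$. Lemma 4, applied to a full segment $x_{m-1},\dots,x_n$, gives $h\supseteq k_n\supsetneq k_{n+1}\ni\xi$. ∎

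## 5. Walking on a budget

In this section $\Gamma$ is arbitrary, and $|g|$ denotes word length.

**Proposition 9.** *For each $N\ge1$ there is a locally constant map $m_N:\overline X\to\operatorname{Prob}(G)$ such that*
$$\|g\,m_N(\xi)-m_N(g\xi)\|_1\le 2|g|/N\qquad(g\in G,\ \xi\in\overline X).$$

*Proof.* Fix $\xi$. A *state* is a pair $(x,b)$ consisting of a vertex $x$ and a *budget* $b\in\mathbb Z_{\ge0}^V$. A letter $s$ of type $v$ is *allowed* at this state if $\xi\in xH_s$ and $b_v\ge1$. Using it leads to the state $(xs,b-e_v)$, where $e_v$ is the unit vector. In words, we step towards $\xi$ and pay one coin of type $v$. We continue until no letter is allowed.

*The final vertex does not depend on the choices.* We use induction on $\sum_vb_v$. Suppose that distinct letters $s,t$, of types $v,v'$, are allowed at $(x,b)$. Then $\xi\in xH_s\cap xH_t$. By (H3), $v$ and $v'$ are distinct and adjacent, $xsH_t=xH_t$, and $xtH_s=xH_s$. So each letter is still allowed after the other, and both orders lead to $(xst,b-e_v-e_{v'})$. By induction, starting with $s$ and starting with $t$ give the same final vertex.

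Call this vertex $p_\xi(x,b)$. It is locally constant in $\xi$, since only finitely many halfspaces are tested. Also $p_{g\xi}(gx,b)=g\,p_\xi(x,b)$. Let $\mu_\xi(x)$ be the distribution of $p_\xi(x,b)$ when $b$ is uniform in $Q=\{0,\dots,N-1\}^V$.

Consider an edge of type $v$, and name its ends $x,x'$ so that $x'$ is on the same side of its hyperplane as $\xi$. Taking this edge as the first step shows that
$$p_\xi(x,b+e_v)=p_\xi(x',b).$$
So $\mu_\xi(x)$ and $\mu_\xi(x')$ are the images, under the same map $p_\xi(x,\cdot)$, of the uniform measures on $Q$ and on $Q+e_v$. Hence
$$\|\mu_\xi(x)-\mu_\xi(x')\|_1\le\frac{|Q\,\triangle\,(Q+e_v)|}{|Q|}=\frac2N.$$
Put $m_N(\xi)=\mu_\xi(1)$. Then $g\,m_N(\xi)=\mu_{g\xi}(g)$ and $m_N(g\xi)=\mu_{g\xi}(1)$. Sum the last inequality along a shortest path from $1$ to $g$. ∎

**Proof of Theorem 1.** By Section 4, each action $G_i\curvearrowright B(X_i)$ satisfies (a) and (b). By (1), so does $G\curvearrowright B(X)$. Proposition 3 shows that the crossed product is simple and purely infinite. It is unital and separable because $B(X)$ is compact metrizable and $G$ is countable. Restricting the maps $m_N$ to $B(X)$ and applying (B) gives nuclearity and the UCT. ∎

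*Remark.* Adding factors $D_\infty$ or $\mathbb Z$ to $G$ tensors this algebra with another one, by (1). The algebra of Theorem 1 absorbs $\mathcal O_\infty$ by Kirchberg's theorem [Rø, Theorem 7.2.6], so the tensor product does too. It is therefore strongly purely infinite, which recovers the corollary to Theorem A in [MW].

## 6. The visual boundary

This section is needed only for Theorem 2. We return to the hypotheses of Section 4. Distances and geodesics now refer to the CAT(0) metric.

**Lemma 10.** *There is a constant $R$ with the following property. If an edge $(x_0,x_1)$ enters the halfspace $k_1$, then there is a halfspace $k\subseteq k_1$ such that every geodesic from a vertex $y\in k_1^*$ to a vertex $z\in k$ passes within $R$ of $x_0$.*

*Proof.* Extend the edge to a zigzag $x_0,\dots,x_m$ such that, for some $n$, both $x_0,\dots,x_n$ and $x_{n-1},\dots,x_m$ are full. The letters can be chosen to depend only on $s_1$, so $n$ is bounded in terms of $\Gamma$. Put $k=k_m$.

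The geodesic $[y,z]$ meets the hyperplane of $k_n$ at a point $q$. In a cube containing $q$, round each coordinate of $q$ to a nearest integer, rounding the coordinate dual to $k_n$ in both ways. This gives adjacent vertices $x'\in k_n^*$ and $x''\in k_n$. They lie within $\sqrt{|V|}$ of $q$, and in every halfspace containing $q$. It suffices to show that $x''=x_n$.

Otherwise some halfspace $h$ contains $x_n$ but not $x''$. Its hyperplane is not that of $k_n$, so $h$ contains $x_{n-1}$ but not $x'$. These four vertices show that the hyperplanes of $h$ and $k_n$ cross. Since the $k_i$ are nested, the hyperplane of $h$ is none of theirs, and so $h$ contains the whole zigzag.

Now $h$ contains neither $k_n$ nor $k_n^*$. Lemma 4, applied to the two full segments, gives $h\supseteq k_1^*$ and $h\supseteq k_m$. Thus $y,z\in h$. By convexity $q\in h$, so $x''\in h$, a contradiction. ∎

**Proof of Theorem 2.** For a halfspace $h$, let $h(\infty)\subseteq\partial_\infty X$ be the set of limits of sequences of vertices of $h$. It is nonempty because $h$ contains an infinite zigzag. Also $\partial_\infty X=h(\infty)\cup h^*(\infty)$. We check the conditions of Proposition 3. Let $O\subseteq\partial_\infty X$ be nonempty and open.

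(a) Choose edges converging to a point $\eta\in O$, each oriented away from the vertex $1$. Let $a_j$ be their initial vertices, let $L_j=d(1,a_j)$, and let $k^{(j)}$ be the halfspaces given by Lemma 10. For each vertex $z\in k^{(j)}$, the geodesic $[1,z]$ passes within $R$ of $a_j$.

For large $j$, the geodesics $[1,z]$ and $[1,a_j]$ are therefore within $4R$ of each other at time $L_j-R$. By convexity of the metric, they are within $4Rt/(L_j-R)$ at each earlier time $t$. The same bound holds for rays from $1$ to points of $k^{(j)}(\infty)$. Since $a_j\to\eta$, we get $k^{(j)}(\infty)\subseteq O$ for large $j$. By Lemma 6, every set $h(\infty)$ is therefore small.

(b) Let $g\ne1$, and use the previous step to choose $h$ with $h(\infty)\subseteq O$. By Lemma 7, $g$ moves some point of $h\cap\partial X$. Lemma 5 then gives a halfspace $k_1\subseteq h$ with $gk_1\subseteq k_1^*$. Take $k\subseteq k_1$ as in Lemma 10.

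The sets $k_1^*(\infty)$ and $k(\infty)$ are disjoint. Indeed, suppose vertices $y_j\in k_1^*$ and $z_j\in k$ converge to points of $\partial_\infty X$. The geodesics $[y_j,z_j]$ meet a fixed ball, so a subsequence converges to a geodesic line joining the two limits. The limits are therefore distinct.

Since $g\,k(\infty)\subseteq k_1^*(\infty)$, the element $g$ moves every point of the nonempty set $k(\infty)\subseteq O$. ∎
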